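\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\begin{document}

\title[Iterated links have reduction number one]
{A Short Proof that Iterated Links of Prime Ideals Have Reduction Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C40; Secondary 13A30, 13H10}

\begin{abstract}
Let $J$ be generated by a regular sequence in a symbolic power of a prime
ideal $\p$, and let $I=J:\p^{(k)}$. Corso and Polini proved that $I^2=JI$
under hypotheses which include a condition on the initial forms of the
sequence, and Wang removed that condition. We obtain both results from one
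short induction on $k$. It uses only prime avoidance, Nakayama's lemma,
Krull's height theorem and the first properties of regular sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal of a Noetherian ring $R$. The blowup of
$\operatorname{Spec}(R)$ along $V(I)$ and its exceptional divisor are
described by the graded rings
\[
R[It]=\bigoplus_{i\geq 0}I^it^i \qquad\text{and}\qquad
\operatorname{gr}_I(R)=\bigoplus_{i\geq 0}I^i/I^{i+1}.
\]
These rings are especially well behaved when $I^2=JI$ for an ideal
$J\subseteq I$ generated by a regular sequence. One then says that $I$ has
\emph{reduction number} at most one with respect to $J$. If, in addition,
$R$ and $R/I$ are Cohen--Macaulay local rings, then
$\operatorname{gr}_I(R)$ is Cohen--Macaulay.

Linkage is a source of such ideals. By a \emph{link} of an ideal $H$ we mean
an ideal $J:H$, where $J\subseteq H$ is generated by a regular sequence.
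Links of prime ideals were treated in \cite{CP1,CPV}. Links of the symbolic
powers $\p^{(k)}=\p^kR_\p\cap R$ of a prime $\p$ are called \emph{iterated
links} of $\p$. They are the subject of \cite{CP}, whose main theorem is the
following.

\begin{Theorem}[{Corso--Polini \cite[Theorem 2.4]{CP}}]\label{CP}
Let $\p$ be a prime of height $g\geq2$ in a Cohen--Macaulay local ring $R$,
with $R_\p$ regular. Let $s\geq2$, and let $J$ be generated by a regular
sequence $z_1,\ldots,z_g\in\p^{(s)}$ whose initial forms are a regular
sequence on $\operatorname{gr}_\p(R)$. If $g=2$, assume also that
$J\subseteq\p^{(s+1)}$. Then $I_k=J:\p^{(k)}$ satisfies $I_k^2=JI_k$ for
$1\leq k\leq s$.
\end{Theorem}

Corso and Polini conjectured that the initial forms play no role, and that
the conclusion also holds whenever $R_\p$ is not regular
\cite[Conjecture 1.3]{CP}. After partial results of Polini and Ulrich
\cite{PU}, this was proved by Wang \cite[Theorem 1.2]{W}. We give a new proof
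of this stronger statement, in the form below. Here $\mu$ denotes the minimal
number of generators.

\begin{Theorem}\label{all}
Let $\p$ be a prime ideal of a Noetherian ring $R$. Let $J$ be generated by a
regular sequence $z_1,\ldots,z_g\in\p^{(s)}$, where $g\geq2$ and $s\geq2$.
Let $1\leq k\leq s$ and $I_k=J:\p^{(k)}$. Then $I_k^2=JI_k$ in each of the
following cases:
\begin{itemize}
\item[(a)] $\mu(\p R_\p)\geq3$;
\item[(b)] $J\subseteq\p^{(k+1)}$.
\end{itemize}
\end{Theorem}

Since $\mu(\p R_\p)\geq\dim R_\p\geq g$, condition (a) holds if $g\geq3$ or if
$R_\p$ is not regular. Condition (b) holds for all $k\leq s$ if
$J\subseteq\p^{(s+1)}$. Thus Theorem~\ref{all} contains both Theorem~\ref{CP}
and the conjecture.

The original proof of Theorem~\ref{CP} combines a mapping cone, the algebra
structure of the Eagon--Northcott resolution, and the Valabrega--Valla
criterion \cite{VV}. The resolutions can be traded for duality in the graded
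Gorenstein ring defined by the initial forms, as in the work of Goto, Kimura,
Matsuoka and Phuong \cite[Section 2]{GKMP}. That route still needs \cite{VV}
and the hypothesis on initial forms, as well as the socle degree of a graded
complete intersection. An argument with canonical modules and inverse systems
\cite[Corollary 2.5]{CGHPU} covers the range $k<s$ in regular local rings
containing a field.

The closest proof to ours is Wang's, which is also elementary. He first
computes the intersection of the ideals $(x_1\cdots x_i,\,y_1\cdots y_{k-i})$,
and uses it to bound the link by a regular sequence of the special form
$x_1\cdots x_k,\ y_1\cdots y_k$ \cite[Lemmas 2.3 and 2.4]{W}. He reaches an
arbitrary regular sequence of length two by exchanging its elements for such
products, one after the other. A third exchange turns the resulting
containment into the equality $\m^k(J:\m^k)=\m^kJ$, where $\m$ is the maximal
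ideal \cite[Lemma 2.7]{W}. Regular rings of dimension two require a separate
argument with initial forms \cite[Theorem 3.2]{W}. His method also gives a
containment for powers of any ideal of height two \cite[Theorem 2.1]{W}, which
we do not pursue.

Section 2 proves case (a). We keep three ideas from \cite{W}: to reduce to
sequences of length two, to test on products chosen by prime avoidance, and to
notice that the resulting coefficients lie in other links. The new step is to
prove the equality $\m^k(J:\m^k)=\m^kJ$ itself by induction, splitting off a
single factor. The cases $1$ and $k-1$ give two congruences for the same
coefficient, and comparing them gives the case $k$. This replaces the
intersection formula, the analysis of special sequences and the successive
exchanges. Section 3 shows that case (b) is an instance of case (a) over the
dual numbers, so initial forms are never needed.

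All rings are commutative and Noetherian. Besides Nakayama's lemma and Krull's
height theorem, we use three textbook facts. First, an ideal contained in a
finite union of ideals, all but at most two of them prime, is contained in one
of them \cite[Lemma 3.3]{E}. Second, regular sequences in a local ring may be
permuted \cite[Proposition 1.1.6]{BH}. Third, if $J$ is generated by a regular
sequence $z_1,\ldots,z_g$, then the $z_i$ give a basis of $J/J^2$ over $R/J$
\cite[Theorem 1.1.8]{BH}. Hence, for any ideal $L$,
\begin{equation}\label{coeff}
c_1z_1+\cdots+c_gz_g\in LJ\quad\Longrightarrow\quad c_1,\ldots,c_g\in L+J.
\end{equation}

\section{Iterated links in embedding dimension at least three}

We start with the usual criterion for a link to have reduction number at most
one. Versions of it appear in \cite{CP1}, \cite[Lemma 2.1]{CP} and
\cite[Lemma 3.4]{W}.

\begin{Lemma}\label{test}
Let $J$ be generated by a regular sequence $z_1,\ldots,z_g$ in an ideal $H$,
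with $g\geq1$, and let $I=J:H$. If $HI=HJ$, then $I^2=JI$.
\end{Lemma}

\begin{proof}
For $a\in I$ we have $az_1\in HJ$, so $a\in H$ by \eqref{coeff}. Hence
$I^2\subseteq HI\subseteq J$, and any $f\in I^2$ can be written as
$\sum c_iz_i$. Since $Hf\subseteq HI^2=HJ^2\subseteq J^2$, \eqref{coeff} gives
$Hc_i\subseteq J$. Thus every $c_i$ is in $I$, and $f\in JI$.
\end{proof}

The aim of this section is case (a) of Theorem~\ref{all}. After a reduction
and a choice of generators, it will follow from the induction in
Proposition~\ref{key}.

\begin{Theorem}\label{three}
In the setting of Theorem~\ref{all}, if $\mu(\p R_\p)\geq3$, then
$I_k^2=JI_k$.
\end{Theorem}

\begin{Remark}[Reduction to two elements in a local ring]\label{reduce}
It suffices to prove that $\m^k(J:\m^k)=\m^kJ$ whenever $(R,\m)$ is local,
$\mu(\m)\geq3$, and $J$ is generated by a regular sequence of length two
in $\m^k$.
\end{Remark}

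\begin{proof}
In the setting of Theorem~\ref{three}, let $f\in\p^{(k)}I_k\subseteq J$ and
write $f=\sum c_iz_i$. By Lemma~\ref{test}, we only have to show that each
$c_i$ lies in $\p^{(k)}$. Fix $i$, pick $j\neq i$, and let $(A,\m)$ be the
quotient of $R_\p$ by the $z_\ell$ with $\ell\neq i,j$. These elements lie in
$\p^sR_\p$, and $s\geq\max\{2,k\}$. Therefore $\mu(\m)\geq3$, and the preimage
of $\m^k$ in $R$ is $\p^{(k)}$. In $A$, the regular sequence $z_i,z_j$
generates $JA$, and
\[
c_iz_i+c_jz_j\in\m^k(JA:\m^k)=\m^kJA.
\]
By \eqref{coeff}, the image of $c_i$ lies in $\m^k$.
\end{proof}

\begin{Lemma}\label{gens}
Let $(R,\m)$ be a local ring, let $k\geq1$, and let $z,w$ be a regular
sequence in $\m^k$. Then $\m^k$ is generated by the products $xu$ such that
$x\in\m$ and $u\in\m^{k-1}$ are nonzerodivisors modulo $z$, and
$u\notin(x)+\m^k$.
\end{Lemma}

\begin{proof}
The set $Z$ of zerodivisors modulo $z$ is a finite union of primes, none of
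which contains $w$. If $X$ is the ideal generated by $\m\setminus Z$, then
$\m\subseteq X\cup Z$, so $X=\m$ by prime avoidance. Now fix
$x\in\m\setminus Z$, and let $U$ be the ideal generated by the corresponding
elements $u$. Then
\[
\m^{k-1}\subseteq U\cup\bigl((x)+\m^k\bigr)\cup Z.
\]
If $\m^{k-1}\subseteq(x)+\m^k$, then $\m^{k-1}\subseteq(x)$ by Nakayama's
lemma, which is impossible because $\dim R\geq2$. So $U=\m^{k-1}$ by prime
avoidance, and the products generate $X\m^{k-1}=\m^k$.
\end{proof}

\begin{Proposition}\label{key}
Let $(R,\m)$ be a local ring with $\mu(\m)\geq3$. For every $k\geq1$ and every
ideal $J=(z,w)$ generated by a regular sequence $z,w$ in $\m^k$,
\[
\m^k(J:\m^k)=\m^kJ.
\]
\end{Proposition}

\begin{proof}
We use induction on $k$, for all regular sequences at once. Fix
$a\in J:\m^k$. For $t\in\m^k$ write $at=bw+cz$. We want $b,c\in\m^k$, and
since $w,z$ is also a regular sequence, it is enough to treat $b$. As $w$ is a
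nonzerodivisor modulo $z$, the rule $t\mapsto b+(z)$ is a well-defined
$R$-linear map
\[
\varphi\colon\m^k\longrightarrow R/(z).
\]
We must show that its image lies in $\m^k/(z)$. So we may assume that $t=xu$
is one of the generators in Lemma~\ref{gens}.

For $y\in\m$ and $v\in\m^{k-1}$, linearity gives $y\varphi(xu)=x\varphi(yu)$
and $v\varphi(xu)=u\varphi(xv)$. Hence
\begin{equation}\label{two}
b\in(z,x):\m\qquad\text{and}\qquad b\in(z,u):\m^{k-1}.
\end{equation}
Since $\m\neq(z,x)$, the first relation shows that $b\in\m$. This settles the
case $k=1$.

Let $k\geq2$. Then $z,x$ is a regular sequence in $\m$, and $z,u$ is a regular
sequence in $\m^{k-1}$. By \eqref{two} and the cases $1$ and $k-1$, we have
$\m b\subseteq\m(z,x)$ and $\m^{k-1}b\subseteq\m^{k-1}(z,u)$. As $z\in\m^k$,
the element $bz$ therefore lies in both $\m^k(z,x)$ and $\m^k(z,u)$. Now
\eqref{coeff} gives
\[
b\in(x)+\m^k\qquad\text{and}\qquad b\in(u)+\m^k.
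\]
Write $b\equiv ru \pmod{\m^k}$. Then $ru$ lies in $(x)+\m^k$, whereas $u$ does
not. So $r\in\m$, and $b\in\m^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Proposition~\ref{key} is the statement required in Remark~\ref{reduce}.
\end{proof}

\section{Iterated links in embedding dimension two}

Theorem~\ref{three} leaves out only the case where $R_\p$ is regular of
dimension two. Adjoining an element of square zero raises the embedding
dimension by one, at the cost of one power of $\p$. This gives case (b), and
so completes the proof of Theorems~\ref{CP} and~\ref{all}.

\begin{Theorem}\label{dual}
In the setting of Theorem~\ref{all}, if $J\subseteq\p^{(k+1)}$, then
$I_k^2=JI_k$.
\end{Theorem}

\begin{proof}
Let $S=R\oplus R\varepsilon$ with $\varepsilon^2=0$, and consider the prime
ideal $\q=\p\oplus R\varepsilon$. We have $S_\q=R_\p\oplus R_\p\varepsilon$,
so that
\[
\mu(\q S_\q)=\mu(\p R_\p)+1\geq3
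\qquad\text{and}\qquad
\q^{(k+1)}=\p^{(k+1)}\oplus\p^{(k)}\varepsilon.
\]
The sequence $z_1,\ldots,z_g$ is regular on $S$ and lies in $\q^{(k+1)}$.
Theorem~\ref{three}, with $k+1$ in place of both $k$ and $s$, shows that
\[
L=JS:\q^{(k+1)}=I_k\oplus\bigl(J:\p^{(k+1)}\bigr)\varepsilon
\]
satisfies $L^2=JL$. Modulo $\varepsilon$, this reads $I_k^2=JI_k$.
\end{proof}

\begin{Remark}
Theorem~\ref{all} can fail when neither (a) nor (b) holds. Let $K$ be a field,
$R=K[[x,y]]$, $\p=(x,y)$ and $J=(x^s,y^s)$. Then $I_s$ contains $x^{s-1}$ and
$y^{s-1}$, whose product is not in $J$.

It can also fail for $g=1$, even when (a) holds. Let $R=K[[t^3,t^4,t^5]]$, let
$\p=t^3K[[t]]$ be its maximal ideal, and let $J=t^6R\subseteq\p^2$. Then $I_2$
contains $t^3$ and $t^4$, but $t^7\notin J$.
\end{Remark}

\end{document}
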